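# Unfounded Sets and Well-Founded Semantics of Programs with Aggregates: A Proof by Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Logic programs with monotone and antimonotone aggregates ($\mathrm{LP}^{\mathcal A}_{m,a}$ programs) have a well-founded semantics based on unfounded sets. Alviano, Calimeri, Faber, Leone, and Perri proved that the well-founded model always exists, is contained in every answer set, is the only answer set of a stratified program, and can be computed in polynomial time. We give a short, self-contained proof of this theorem, including the characterizations of answer sets by unfounded sets and by fixpoints. The proof rests on one observation. Along the iteration of the well-founded operator, the true atoms and the non-false atoms are computed by the same function, with its two arguments exchanged. Consistency then follows from monotonicity alone, and all the characterizations of answer sets become the same equation. We also give short proofs of the agreement with the semantics of Pelov, Denecker, and Bruynooghe, and of the coNP-completeness of evaluating arbitrary aggregates.

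## 1. Introduction

The well-founded semantics (Van Gelder, Ross, & Schlipf, 1991) gives a logic program a three-valued model, built in stages. At each stage, an atom becomes true if a rule derives it, and false if it belongs to an *unfounded set*, a set of atoms lacking outside support. Aggregates such as counts and sums complicate this construction, because an aggregate may depend on the atoms it helps to derive (Kemp & Stuckey, 1991; Pelov, Denecker, & Bruynooghe, 2007).

Alviano, Calimeri, Faber, Leone, and Perri (2011) extended unfounded sets and the well-founded operator $\mathcal W_{\mathcal P}$ to programs whose aggregates are monotone or antimonotone. Their main theorem, which they develop as Properties 1–5 and Theorems 6–9, 12–14, 16 and 21, says the following of every such program $\mathcal P$.

1. The iteration of $\mathcal W_{\mathcal P}$ from the empty interpretation stays consistent and reaches the least fixpoint of $\mathcal W_{\mathcal P}$. This fixpoint is a model of $\mathcal P$, called the *well-founded model*.
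2. The answer sets of $\mathcal P$ are exactly the total fixpoints of $\mathcal W_{\mathcal P}$, and exactly the unfounded-free total models. Each of them contains the well-founded model.
3. If $\mathcal P$ is stratified, the well-founded model is total and is the only answer set.
4. If $\mathcal P$ is ground, the well-founded model is computable in polynomial time.

The operator $\mathcal W_{\mathcal P}$ is awkward to work with because it derives truth and falsity by different mechanisms, which can contradict each other. Known proofs deal with this in one of two ways. They either trace the stages at which atoms are derived, or study a better behaved iteration, the alternating fixpoint, and then show that it has the same limit. We use instead a symmetric operator that has *the same stages* as $\mathcal W_{\mathcal P}$, a fact whose proof is a single substitution.

The contributions of this paper are the following.

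- We prove items 1–4 in full (Theorems 3, 4, 5 and 7, and Corollary 6). The only outside result used is the existence of least fixpoints of monotone maps on a power set.
- We prove that evaluating an arbitrary aggregate in a partial interpretation is coNP-complete, by a reduction that needs no gadgets (Proposition 8).
- We prove that the well-founded model is that of Pelov et al. (2007), without translating aggregates away (Theorem 9).

The statements are due to Alviano et al. (2011), and in part to Pelov et al. What is new is the proof.

Section 2 recalls the language. Section 3 constructs the well-founded model, Section 4 relates it to answer sets, and Section 5 deals with complexity. Section 6 compares our proof with earlier ones, and Section 7 concludes.

## 2. The $\mathrm{LP}^{\mathcal A}$ Language

In this section we recall the setting of Alviano et al. (2011). A program with variables has the semantics of its instantiation, so we consider ground programs only.

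### 2.1 Syntax

An *aggregate atom* has the form $f(S)\prec k$. Here $f$ is an aggregate function such as #count or #sum, $\prec$ is one of $<,\le,>,\ge$, and $k$ is a constant. The set $S$ consists of finitely many pairs $\langle \bar t : \mathit{conj}\rangle$, where $\bar t$ is a tuple of constants and $\mathit{conj}$ is a conjunction of standard atoms.

A *literal* is a standard atom $a$, its negation $\mathtt{not}\ a$, or an aggregate atom. A *rule* $r$ has a standard atom $H(r)$ as its head and a finite set of literals $B(r)$ as its body. A *program* $\mathcal P$ is a finite set of rules. Its *base* $B_{\mathcal P}$ is the finite set of standard atoms of its language. For $X\subseteq B_{\mathcal P}$, let $\neg.X=\{\mathtt{not}\ a\mid a\in X\}$.

### 2.2 Interpretations and Models

A set $M\subseteq B_{\mathcal P}$ *satisfies* $a$ if $a\in M$, and satisfies $\mathtt{not}\ a$ otherwise. To evaluate $f(S)\prec k$, collect the distinct tuples paired in $S$ with a conjunction that holds in $M$, and form the multiset of their first components. Then $M$ satisfies the aggregate atom if $f$ is defined on this multiset and its value $v$ has $v\prec k$. We write $M\models L$ if $M$ satisfies every literal in $L$.

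Every set of standard literals can be written in exactly one way as
$$[T,U]=T\cup\neg.(B_{\mathcal P}\setminus U),\qquad T,U\subseteq B_{\mathcal P}.$$
Thus $T$ holds the true atoms and $U$ the atoms that are not false, and
$$[T,U]\subseteq[T',U']\quad\text{if and only if}\quad T\subseteq T'\text{ and }U\supseteq U'.\tag{1}$$
The set $[T,U]$ is an *interpretation* if it is consistent, that is, if $T\subseteq U$. It is *total* if $T=U$. The empty interpretation is $[\emptyset,B_{\mathcal P}]$.

A literal is *true* with respect to an interpretation $[T,U]$ if every $M$ with $T\subseteq M\subseteq U$ satisfies it, and *false* if no such $M$ does. An interpretation is a *model* of $\mathcal P$ if every rule whose body literals are all true has a true head, and every rule with a false head has a false body literal.

### 2.3 The $\mathrm{LP}^{\mathcal A}_{m,a}$ Fragment

A literal is *monotone* if the sets satisfying it are closed under supersets, and *antimonotone* if they are closed under subsets. (Alviano et al. phrase these conditions for partial interpretations. Ours are their restrictions to total ones.) In an $\mathrm{LP}^{\mathcal A}_{m,a}$ program, every literal is monotone or antimonotone.

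Let $B^m(r)$ be the set of monotone body literals of $r$, and $B^a(r)$ the set of the remaining ones. A literal of both kinds has a constant truth value, so counting it in $B^a(r)$ as well would not affect Definition 1 below.

A program is *stratified* if ordinals, called *levels*, can be assigned to its atoms so that, in each rule $r$, the atoms occurring in $B^m(r)$ have level at most that of $H(r)$, and those occurring in $B^a(r)$ have smaller level. A level mapping on predicates, as used by Alviano et al., gives such an assignment.

From now on, $\mathcal P$ is an $\mathrm{LP}^{\mathcal A}_{m,a}$ program.

## 3. Unfounded Sets and Well-Founded Semantics

In this section we construct the well-founded model and show that it is total for stratified programs. The first two definitions are those of Alviano et al. (2011).

**Definition 1 (Unfounded Set)** A set $X\subseteq B_{\mathcal P}$ is *unfounded* with respect to an interpretation $I=[T,U]$ if every rule $r\in\mathcal P$ with head in $X$ has

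1. a literal in $B^a(r)$ that is false with respect to $I$, or
2. a literal in $B^m(r)$ that is false with respect to $[T\setminus X,\,U\setminus X]$, the result of making $X$ false in $I$.

**Definition 2 (Well-Founded Operator)** For an interpretation $I$, let $GUS_{\mathcal P}(I)$ be the union of the sets unfounded with respect to $I$. Let $\mathcal T_{\mathcal P}(I)$ be the set of heads of the rules whose body literals are all true with respect to $I$. Then
$$\mathcal W_{\mathcal P}(I)=\mathcal T_{\mathcal P}(I)\cup\neg.GUS_{\mathcal P}(I).$$

**Example 1** Let $\mathcal P$ consist of the rule $p \text{ :- } \#\mathtt{count}\{\langle 1:p\rangle\}>0$, and let $I=\{p\}$. The body is true and $\{p\}$ is unfounded, so $\mathcal W_{\mathcal P}(I)=\{p,\mathtt{not}\ p\}$. Hence $\mathcal W_{\mathcal P}$ need not map interpretations to interpretations.

We next express $\mathcal W_{\mathcal P}$ by two functions on sets of atoms.

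**Definition 3 (Closed Set)** For $X,Y\subseteq B_{\mathcal P}$, let
$$\Gamma(X,Y)=\{H(r)\mid r\in\mathcal P,\ X\models B^m(r),\ Y\models B^a(r)\}.$$
A set $Z\subseteq B_{\mathcal P}$ is *$(X,Y)$-closed* if $\Gamma(X\cap Z,Y)\subseteq Z$. The least $(X,Y)$-closed set is denoted by $C(X,Y)$.

For a monotone map $F$ on a power set, there is a least $Z$ with $F(Z)\subseteq Z$, and it satisfies $F(Z)=Z$ (Tarski, 1955). Applied to $Z\mapsto\Gamma(X\cap Z,Y)$, this shows that $C(X,Y)$ exists and that
$$C(X,Y)=\Gamma(X\cap C(X,Y),\,Y).\tag{2}$$
Moreover,
$$\Gamma\text{ and }C\text{ are monotone in the first argument and antimonotone in the second.}\tag{3}$$
For $\Gamma$ this is immediate. For $C$, note that if $X\subseteq X'$ and $Y\supseteq Y'$, then every $(X',Y')$-closed set is $(X,Y)$-closed.

**Lemma 1** Let $I=[T,U]$ be an interpretation. A set is unfounded with respect to $I$ if and only if its complement is $(U,T)$-closed. Hence $GUS_{\mathcal P}(I)=B_{\mathcal P}\setminus C(U,T)$ is itself unfounded, and
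$$\mathcal W_{\mathcal P}(I)=[\,\Gamma(T,U),\ C(U,T)\,].$$
In particular, $\mathcal W_{\mathcal P}$ is monotone.

**Proof.** With respect to $[T,U]$, a monotone literal is true exactly when $T$ satisfies it, and false exactly when $U$ does not. For an antimonotone literal, exchange $T$ and $U$. Thus $\mathcal T_{\mathcal P}(I)=\Gamma(T,U)$.

For the same reason, a rule $r$ fails both conditions of Definition 1 exactly when $T\models B^a(r)$ and $U\setminus X\models B^m(r)$. So $X$ is unfounded if and only if $\Gamma(U\setminus X,T)\subseteq B_{\mathcal P}\setminus X$, which says that $B_{\mathcal P}\setminus X$ is $(U,T)$-closed. Monotonicity follows from (1) and (3). □

Without aggregates, this condition says that each rule with head in $X$ has a false body literal or a positive body atom in $X$. This is the definition of Van Gelder et al. (1991), so the two semantics agree on aggregate-free programs.

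We now replace the first component of $\mathcal W_{\mathcal P}$ by the mirror image of the second.

**Definition 4 (Symmetric Operator)** For an interpretation $[T,U]$, let
$$\Psi([T,U])=[\,C(T,U),\ C(U,T)\,].$$

**Lemma 2** The operator $\Psi$ is monotone and maps interpretations to interpretations. If $I\subseteq\Psi(I)$, then $\Psi(I)=\mathcal W_{\mathcal P}(I)$.

**Proof.** Monotonicity follows from (1) and (3). By (3) again, $T\subseteq U$ implies $C(T,U)\subseteq C(U,T)$. Finally, if $T\subseteq C(T,U)$, then (2) reads $C(T,U)=\Gamma(T,U)$. □

**Theorem 3** The sequence $W_0=\emptyset$, $W_{n+1}=\mathcal W_{\mathcal P}(W_n)$ is an increasing sequence of interpretations, constant from $n=|B_{\mathcal P}|$ on. Its limit $\mathcal W^\omega_{\mathcal P}(\emptyset)$ is the least fixpoint of both $\mathcal W_{\mathcal P}$ and $\Psi$, and is a model of $\mathcal P$.

**Proof.** By the first part of Lemma 2, $\emptyset\subseteq\Psi(\emptyset)\subseteq\Psi^2(\emptyset)\subseteq\cdots$ is a chain of interpretations. By the second part, it is the sequence $W_n$. An interpretation has at most $|B_{\mathcal P}|$ literals, so a fixpoint of both operators is reached within that many steps. If $J$ is a fixpoint of either operator, then $W_n\subseteq J$ implies $W_{n+1}\subseteq J$ by monotonicity. Hence $J$ contains the limit.

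Write the limit as $[T,U]$. Since $T=\Gamma(T,U)$, a rule whose body literals are all true has a true head. Since $U=C(U,T)$, equation (2) gives $U=\Gamma(U,T)$, so a rule with no false body literal does not have a false head. □

The interpretation $\mathcal W^\omega_{\mathcal P}(\emptyset)$ is the *well-founded model* of $\mathcal P$.

**Theorem 4** If $\mathcal P$ is stratified, its well-founded model $[T,U]$ is total.

**Proof.** Suppose not. Let $k$ be the least level occurring in $U\setminus T$, and let $X$ be the set of atoms of level $k$ in $U\setminus T$. Then $U\setminus X$ agrees with $T$ on levels at most $k$, and $T$ agrees with $U$ on levels below $k$. By stratification, $\Gamma(U\setminus X,T)$ has the same atoms of level $k$ as $\Gamma(T,U)=T$, so it is disjoint from $X$. By Lemma 1, $X$ is unfounded. As $[T,U]$ is a fixpoint of $\mathcal W_{\mathcal P}$, the atoms of $X$ are false, contrary to $\emptyset\ne X\subseteq U$. □

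## 4. Answer Sets and Unfounded Sets

In this section we show that the characterizations of answer sets are all readings of the equation $M=C(M,M)$. Answer sets are those of Faber, Pfeifer, and Leone (2011).

**Definition 5 (Answer Set)** Let $\mathcal P^M=\{r\in\mathcal P\mid M\models B(r)\}$. A total interpretation $[M,M]$ is an *answer set* of $\mathcal P$ if it is a model of $\mathcal P^M$ and no $[N,N]$ with $N\subsetneq M$ is.

**Definition 6 (Unfounded-Free Interpretation)** An interpretation is *unfounded-free* if none of its true atoms belongs to a set that is unfounded with respect to it.

**Theorem 5** For a total interpretation $I=[M,M]$, the following are equivalent:

- (a) $I$ is an answer set of $\mathcal P$;
- (b) $I$ is an unfounded-free model of $\mathcal P$;
- (c) $GUS_{\mathcal P}(I)=B_{\mathcal P}\setminus M$;
- (d) $I$ is a fixpoint of $\mathcal W_{\mathcal P}$.

**Proof.** Write "closed" for "$(M,M)$-closed". We show that each condition says that $M$ is the least closed set, $C(M,M)$.

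(a) Let $N\subseteq M$. Both $N$ and $M$ satisfy $B(r)$ if and only if $N\models B^m(r)$ and $M\models B^a(r)$. So $[N,N]$ is a model of $\mathcal P^M$ if and only if $\Gamma(N,M)\subseteq N$, that is, $N$ is closed. Thus (a) says that $M$ is a minimal closed set, and the only minimal one is the least one.

(b) $I$ is a model if and only if $M$ is closed. By Lemma 1, $I$ is unfounded-free if and only if $M$ is contained in every closed set.

(c) By Lemma 1, this is the equation $M=C(M,M)$.

(d) By Lemma 1, this says that $M=C(M,M)$ and $M=\Gamma(M,M)$. The first equation implies the second by (2). □

**Corollary 6** Every answer set contains the well-founded model. If the well-founded model is total, in particular if $\mathcal P$ is stratified, then it is the only answer set.

**Proof.** Answer sets are fixpoints of $\mathcal W_{\mathcal P}$, so they contain the least one. If the least fixpoint is total, it is an answer set by Theorem 5, and no other interpretation contains it. □

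## 5. The Complexity of the Well-Founded Semantics

Like Alviano et al. (2011), we assume that aggregate functions are computable in polynomial time.

**Theorem 7** The set $GUS_{\mathcal P}(I)$, for a given interpretation $I$, and the well-founded model are computable in polynomial time.

**Proof.** Whether a set of atoms satisfies a literal can be decided in polynomial time. A body literal of $r$ belongs to $B^a(r)$ exactly when the empty set of atoms satisfies it and $B_{\mathcal P}$ does not. Hence $\Gamma$ is computable in polynomial time.

Let $n=|B_{\mathcal P}|$. Applying the monotone map $Z\mapsto\Gamma(X\cap Z,Y)$ $n$ times, starting from $\emptyset$, yields its least fixpoint $C(X,Y)$. By Lemma 1 and Theorem 3, $n$ evaluations of $\Gamma$ suffice for $GUS_{\mathcal P}(I)$, and $n(n+1)$ suffice for the well-founded model. □

This completes the proof of the main theorem. Alviano et al. motivate the restriction to $\mathrm{LP}^{\mathcal A}_{m,a}$ by the next result, their Proposition 19. We derive it from the familiar quadratic formula for the independence number of a graph (see Boros & Hammer, 2002).

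**Proposition 8** Deciding whether a ground aggregate atom is true with respect to an interpretation is coNP-complete, and so is deciding whether it is false. Both problems are polynomial for monotone and antimonotone atoms.

**Proof.** A negative answer is certified by one set between $T$ and $U$, which gives membership in coNP. For monotone and antimonotone atoms, it suffices to test $T$ and $U$.

For hardness, take a graph $G$ and an integer $k$. Let $S$ contain $\langle 1,v:x_v\rangle$ for each vertex $v$, and $\langle -1,e:x_u,x_v\rangle$ for each edge $e=uv$. In the set $\{x_v\mid v\in K\}$, the value of $\#\mathtt{sum}(S)$ is $|K|$ minus the number of edges inside $K$. Deleting one endpoint of each such edge leaves an independent set of at least that size. The largest value of the sum is therefore the largest size of an independent set.

So, with respect to the empty interpretation, $\#\mathtt{sum}(S)<k$ is true, and $\#\mathtt{sum}(S)\ge k$ is false, exactly when $G$ has no independent set of size $k$. This problem is coNP-complete, by the NP-completeness of CLIQUE (Karp, 1972) applied to the complement graph. □

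## 6. Related Work

The closest work is that of Alviano et al. (2011), and two of our ingredients occur in their complexity analysis. Evaluating literals at the two ends of an interval is their Lemma 18. The set $C(U,T)$ is the least fixpoint of their operator $\phi_I$, and the formula for $GUS_{\mathcal P}(I)$ is their Theorem 20. We obtain that formula first, by matching all unfounded sets with all closed sets. Lemma 1 then replaces their separate proofs of Theorems 2, 7 and 20 and Proposition 4. Lemma 2 replaces the strong induction of their Theorem 8, which selects the first stage meeting a given set. Theorem 5 replaces their Lemmas 10 and 11 and Theorems 12–14.

The function $\Gamma$, the use of pairs of sets, and the principle that a symmetric operator preserves consistency come from the alternating fixpoint and its algebraic generalizations (Van Gelder, 1993; Denecker, Marek, & Truszczyński, 2000; Fitting, 2002). In our notation, that approach iterates
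$$[T,U]\mapsto[\,C(B_{\mathcal P},U),\ C(B_{\mathcal P},T)\,].$$
It constructs a model quickly, but its stages are not those of $\mathcal W_{\mathcal P}$.

**Example 2** Take the fact $a$ and the rule $b\text{ :- }a$. One step of the operator above leads from $\emptyset$ to $\{a,b\}$, whereas $\mathcal W_{\mathcal P}(\emptyset)=\Psi(\emptyset)=\{a\}$.

A proof of the main theorem along that route therefore needs, besides a counterpart of Lemma 1, an argument comparing two different constructions. Such comparisons are made by Van Gelder (1993) for normal programs, by Eiter, Ianni, Lukasiewicz, and Schindlauer (2011) for description logic programs, and by Kettmann, Heyninck, and Strass (2025) for fuzzy programs. Putting $T$ and $U$ in place of $B_{\mathcal P}$ reduces the comparison to the last sentence of the proof of Lemma 2. We do not know of an earlier use of $\Psi$ for this purpose.

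Other ideas in the proof also have precedents. Bogaerts, Vennekens, and Denecker (2015) define groundedness by a condition of the form $O(x\wedge v)\le v$, a one-argument analogue of Definition 3, and relate it to unfounded sets. Loyer and Straccia (2006) treat greatest unfounded sets algebraically. The correspondence between unfounded sets and smaller models of a reduct appears in the work of Leone, Rullo, and Scarcello (1997) and, for aggregates, of Faber (2005).

### 6.1 Comparison with the Semantics of Pelov et al. (2007)

The framework of Pelov et al. takes a three-valued evaluation of aggregates as a parameter. Following Alviano et al., we identify their *ultimate* and *bound* evaluations on our fragment with that of Section 2.2.¹ Their three-valued consequence operator then maps $[T,U]$ to $[\Gamma(T,U),\Gamma(U,T)]$, and their *stable revision operator* maps $[T,U]$ to
$$\Big[\ \bigcap\{Z\subseteq U\mid\Gamma(Z,U)\subseteq Z\},\ \ \bigcap\{Z\supseteq T\mid\Gamma(Z,T)\subseteq Z\}\ \Big],\tag{4}$$
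where $Z$ ranges over subsets of $B_{\mathcal P}$ and an empty intersection is $B_{\mathcal P}$. Their well-founded model is the least interpretation fixed by (4) (Pelov et al., 2007, Section 2).

Theorem 24 of Alviano et al. is worded as an equality between this operator and $\mathcal W_{\mathcal P}$. The two operators differ on the program of Example 2, so we prove the equality of the two models, which is their Corollary 25.

**Theorem 9** An interpretation is fixed by (4) if and only if it is fixed by $\Psi$. Hence the two well-founded models are equal.

**Proof.** Let $L(Y)=C(B_{\mathcal P},Y)$, the least $Z$ with $\Gamma(Z,Y)\subseteq Z$. We show that both conditions on an interpretation $[T,U]$ are equivalent to
$$T=L(U)\quad\text{and}\quad U=L(T).\tag{5}$$

A subset of $X$ is $(X,Y)$-closed if and only if it is $(B_{\mathcal P},Y)$-closed. So $X$ is a minimal closed set in one sense exactly when it is in the other. That is, $X=C(X,Y)$ if and only if $X=L(Y)$. This settles the case of $\Psi$.

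If (5) holds, then $T$ and $U$ are the least members of the two families in (4). Conversely, let $[T,U]$ be fixed by (4). The first family is nonempty, since otherwise $T=U=B_{\mathcal P}$, and $B_{\mathcal P}$ would belong to it. Its least member is thus $L(U)$, so $T=L(U)\subseteq L(T)$ by (3). Then $L(T)$ is the least member of the second family, and $U=L(T)$.

The last claim follows from Theorem 3. □

---

¹ This is how Vanbesien, Bruynooghe, and Denecker (2022) formulate the two evaluations for the comparisons $<,\le,>,\ge$. Pelov et al. range over intermediate sets of tuples, rather than of atoms. The truth values are the same when the aggregate is monotone or antimonotone as a condition on sets of tuples, since both evaluations are then decided at the endpoints. They can differ for a literal that is monotone only through cancellation, such as $\#\mathtt{sum}\{\langle 1:p\rangle,\langle -1:p\rangle\}\ge 0$. For such literals, Theorem 9 refers to the evaluation of Section 2.2. The main theorem is not affected.

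## 7. Conclusion

We have derived the well-founded semantics of $\mathrm{LP}^{\mathcal A}_{m,a}$ programs from one function $C$. The complement of the greatest unfounded set is $C(U,T)$. Along the well-founded iteration, the derived atoms are $C(T,U)$. The answer sets are the solutions of $M=C(M,M)$. Existence, the approximation of answer sets and tractability follow because $C$ is a least fixpoint that is monotone in one argument and antimonotone in the other.
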